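\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KA}{\K_{\A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mc}{M\raise.45ex\hbox{c}Carthy}

\title{The Hardy-Weyl algebra and its characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agler and \mc\ proved that the closed algebra generated by the Hardy operator and multiplication by $x$ on $L^2[0,1]$ is, modulo its compact operators, the algebra $A(\Lambda)$ of the lollipop $\Lambda=[-1,0]\cup\{|z-1|\le1\}$. We give a short proof. No compact operator in the algebra fixes a non-zero vector, so spectra cannot shrink in the quotient, and Gelfand theory supplies a character for each point of $\Lambda\setminus\{0\}$.

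We also show that the isomorphism is an isometry, and recover the exact sequence for the associated $C^*$-algebra.
\end{abstract}

\section{Introduction}

Differentiation and multiplication by $x$ generate the Weyl algebra. In \cite{AM}, Agler and \mc\ introduced a bounded relative of it, in which averaging takes the place of differentiation. Its generators act on $L^2=L^2[0,1]$ by
\[
H\xi(x)=\frac1x\int_0^x\xi(t)\,dt,\qquad M\xi(x)=x\,\xi(x).
\]

\begin{definition}
The \emph{Hardy-Weyl algebra} $\A$ is the smallest norm-closed subalgebra of $B(L^2)$ containing $1$, $H$ and $M$. We write $\K$ for the compact operators, $\KA$ for $\K\cap\A$, and $[T]$ for the coset of $T\in\A$ in the Banach algebra $\calc=\A/\KA$.
\end{definition}

What does $\calc$ look like? Put
\[
\Delta=\{z:|z-1|\le 1\},\qquad \Lambda=[-1,0]\cup\Delta .
\]
Let $A(\Lambda)$ consist of the continuous functions on $\Lambda$ that are holomorphic inside $\Delta$, with the supremum norm. For $f\in A(\Lambda)$, let $f_-$ and $f_+$ be its restrictions to $[-1,0]$ and $\Delta$. The main theorem of \cite{AM} is the following.

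\begin{thm}[Agler--\mc]\label{main}
The formula
\[
\gamma(f)=\big[\,f_-(-M)+f_+(H)-f(0)\,\big]
\]
defines a Banach algebra isomorphism from $A(\Lambda)$ onto $\calc$, and
$\norm f\le\norm{\gamma(f)}\le3\norm f$.
\end{thm}

The difficulty lies in the lower bound. The only earlier proof we know of, \cite[Section 3]{AM}, treats the interval and the disk separately. For each it constructs a family of weakly null unit vectors, in the second case from Szeg\H{o} kernels and a unitary map onto the Hardy space. It then computes the limits of the quadratic form of $f_-(-M)+f_+(H)-f(0)$ along these families.

We replace all of this with Lemma \ref{volterra}, which says that the spectrum of $[T]$ contains that of $T$. The spectra of $H$ and $-M$ then produce characters of $\calc$, and these give the lower bound on both parts of $\Lambda$ at once. No test vectors, Hardy space model, $C^*$-algebras or Fredholm index are needed, and neither is Mergelyan's theorem.

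From \cite{AM} we keep the relations $[H][M]=[M][H]=0$, the easy upper bound, and the reduction to piecewise polynomial functions. The two lemmas we use are classical in substance, and we prove both. Lemma \ref{hardy} goes back to Brown, Halmos and Shields \cite{BHS}. Lemma \ref{volterra} rests on a special case of Ringrose's theorem that a compact operator with a continuous nest of invariant subspaces is quasinilpotent \cite{Ri}; see also Feintuch and Lambert \cite{FL} on invertibility modulo compact operators in nest algebras.

The proof of Theorem \ref{main} ends in Subsection \ref{secproof}. The rest of the note contains two supplements. The first removes the constant $3$.

\begin{thm}\label{isom}
The isomorphism $\gamma$ is isometric.
\end{thm}

The second, in Section \ref{seccstar}, applies the same character argument to another theorem of \cite{AM}.

\begin{thm}[Agler--\mc]\label{cstar}
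The $C^*$-algebra $C^*(\A)$ contains $\K$, and $C^*(\A)/\K$ is $*$-isomorphic to $C(\partial\Lambda)$.
\end{thm}

In the Hardy space model of \cite{AM}, $C^*(\A)$ is generated by the shift and a linear-fractional composition operator. For earlier work on such $C^*$-algebras, see Quertermous \cite{Qu}.

\section{Preliminaries}

Besides the density of the polynomials in $C[-1,0]$ and in the disk algebra $A(\Delta)$, we use three standard theorems.
\begin{itemize}
\item Von Neumann's inequality \cite{vN}: if $T$ is a Hilbert space contraction and $p$ is a polynomial, then $\norm{p(T)}\le\max_{|z|\le1}|p(z)|$.
\item The Fredholm alternative \cite[Chapter VII]{Co}: if $K$ is compact and $1-K$ is injective, then $1-K$ is invertible.
\item Gelfand's theorem \cite[Chapter VII]{Co}: in a commutative unital Banach algebra, the spectrum of $a$ is the set of values $\chi(a)$ of the characters $\chi$, and each character has norm $1$.
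\end{itemize}

\begin{lemma}\label{hardy}
We have $\norm{1-H}\le1$ and $\sigma(H)=\Delta$. The operators $MH$ and $HM$ are compact.
\end{lemma}

\begin{proof}
Let $\xi$ be a polynomial and $\eta=H\xi$. Then $\xi=\eta+x\eta'$, so
$|\xi|^2-|\xi-\eta|^2=(x|\eta|^2)'$. Integrating over $[0,1]$ gives
\begin{equation}\label{defect}
\norm{\xi}^2-\norm{(1-H)\xi}^2=|\ip{\xi}{1}|^2 .
\end{equation}
This extends to $L^2$ by density, so $\norm{1-H}\le1$ and $\sigma(H)\subseteq\Delta$. If $|\lambda-1|<1$, then $\re(1/\lambda)>1/2$, so $x^{1/\lambda-1}$ is in $L^2$; it is an eigenvector of $H$ with eigenvalue $\lambda$. Hence $\sigma(H)=\Delta$.

Finally, $MH$ and $HM$ are integral operators with kernels $1$ and $t/x$ on the triangle $0<t<x<1$, and $0$ elsewhere. These kernels are bounded, so both operators are Hilbert-Schmidt.
\end{proof}

By von Neumann's inequality for $H-1$, the map $p\mapsto p(H)$ extends from the polynomials to a linear contraction $g\mapsto g(H)$ of $A(\Delta)$ into $\A$. For $\phi\in C[-1,0]$, the operator $\phi(-M)$ is multiplication by $\phi(-x)$; it lies in $\A$ and has norm $\norm\phi$. Thus $\gamma$ is well defined and linear, and
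\begin{equation}\label{upper}
\norm{\gamma(f)}\le3\norm f .
\end{equation}

\section{The Calkin Hardy-Weyl Algebra}

\subsection{Characters of $\calc$ and the Proof of Theorem \ref{main}}\label{secproof}

\begin{lemma}\label{volterra}
For every $T\in\A$, the spectrum of $[T]$ in $\calc$ contains $\sigma(T)$.
\end{lemma}

\begin{proof}
Let $P_t$ be multiplication by the indicator function of $[0,t]$. The operators $X$ satisfying $P_tX=P_tXP_t$ for all $t$ form a closed unital algebra. It contains $H$ and $M$, and hence $\A$.

We claim that $1-K$ is invertible on $L^2$ for every $K\in\KA$. If not, the Fredholm alternative gives $\xi\neq0$ with $K\xi=\xi$. Let $a\in[0,1)$ be the largest number with $P_a\xi=0$. For $a<t\le1$, put $E_t=P_t-P_a$. Then $E_t\xi=P_t\xi\ne0$, and
\[
P_t\xi=E_tK\xi=E_tKP_t\xi ,
\]
so $\norm{E_tK}\ge1$. But $E_t\to0$ strongly as $t\downarrow a$, and $K$ is compact, so $\norm{E_tK}\to0$. This contradiction proves the claim.

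Now if $[T-\lambda]$ has an inverse $[S]$, then $S(T-\lambda)$ and $(T-\lambda)S$ lie in $1+\KA$. Both are therefore invertible on $L^2$, and so is $T-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $h=[H]$ and $m=[-M]$. By Lemma \ref{hardy}, $hm=mh=0$. As $h$ and $m$ generate $\calc$, it is commutative. Define $u,v\in A(\Lambda)$ by
\[
(u(z),v(z))=
\begin{cases}
(z,0), & z\in\Delta,\\
(0,z), & z\in[-1,0].
\end{cases}
\]
The functions $1,u^n,v^n$ $(n\ge1)$ have dense span in $A(\Lambda)$. Indeed, if polynomials $p$ and $q$ vanishing at $0$ approximate $f_+-f(0)$ and $f_--f(0)$, then $f(0)+p(u)+q(v)$ approximates $f$.

The map $\gamma$ sends $1,u^n,v^n$ to $1,h^n,m^n$. Since $uv=0$ and $hm=mh=0$, it is multiplicative on their span, and by \eqref{upper} on all of $A(\Lambda)$. Its range is a unital algebra containing $h$ and $m$, so it is dense in $\calc$.

Fix $\lambda\in\Lambda\setminus\{0\}$. Since $\sigma(H)=\Delta$ and $\sigma(-M)=[-1,0]$, Lemma \ref{volterra} and Gelfand's theorem give a character $\chi$ of $\calc$ with $\chi(h)=\lambda$ if $\lambda\in\Delta$, and with $\chi(m)=\lambda$ if $\lambda\in[-1,0)$. As $\chi(h)\chi(m)=0$, in either case
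\[
\chi(h)=u(\lambda),\qquad\chi(m)=v(\lambda).
\]
So $\chi\circ\gamma$ agrees with evaluation at $\lambda$ on the generators $u$ and $v$, and hence on $A(\Lambda)$. Therefore
\[
|f(\lambda)|=|\chi(\gamma(f))|\le\norm{\gamma(f)} .
\]
Taking the supremum over $\lambda$ gives $\norm f\le\norm{\gamma(f)}$. Thus $\gamma$ is injective and its range is closed. Being dense, the range is all of $\calc$.
\end{proof}

\subsection{The Norm of $\calc$}

To improve \eqref{upper}, we choose a better representative of $\gamma(f)$ by the familiar device of a quadratic partition of unity.

\begin{proof}[Proof of Theorem \ref{isom}]
Let $A_n,B_n\in\A$ be multiplication by the non-negative square roots of $(1-x)^n$ and $1-(1-x)^n$, and set
\[
T_n=A_n\,f_+(H)\,A_n+B_n\,f_-(-M)\,B_n .
\]
Since $A_n^2+B_n^2=1$, this is a compression of $f_+(H)\oplus f_-(-M)$ by the isometry $\xi\mapsto A_n\xi\oplus B_n\xi$. Hence $\norm{T_n}\le\norm f$.

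The coset $[f_+(H)-f(0)]$ is a limit of polynomials in $h$ without constant term, so $m$ annihilates it. Using the commutativity of $\calc$, we get
\begin{align*}
[T_n]&=[f_-(-M)]+(1+m)^n\,[f_+(H)-f_-(-M)]\\
&=\gamma(f)-(1+m)^n\,[f_-(-M)-f(0)] .
\end{align*}
The last term has norm at most $\max_{0\le x\le1}(1-x)^n|f(-x)-f(0)|$, which tends to $0$ because $f$ is continuous at $0$. So $\norm{\gamma(f)}\le\norm f$, and Theorem \ref{main} gives the reverse inequality.
\end{proof}

\section{$C^*(\A)$}\label{seccstar}

Here we also use the Gelfand-Naimark theorem and the local constancy of the Fredholm index \cite[Chapters VIII and XI]{Co}.

\begin{proof}[Proof of Theorem \ref{cstar}]
Let $W=1-H$. By \eqref{defect}, $Q=1-W^*W$ is the projection onto the constants. The operators $M^jQM^k:\xi\mapsto\ip{\xi}{x^k}x^j$ have dense span in $\K$, so $\K\subseteq C^*(\A)$.

The range of the partial isometry $W$ is closed and contains $x^n$ for all $n\ge1$, so $W$ is onto. Thus $W$ is Fredholm of index $1$, and is unitary modulo $\K$. Its essential spectrum is the whole unit circle: if a point $\omega$ were omitted, then $W-r\omega$, $0\le r\le2$, would be a path of Fredholm operators from index $1$ to index $0$.

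Now let $h$ and $m$ denote the cosets of $H$ and $-M$ in $C^*(\A)/\K$. We have shown that $h$ is normal with spectrum $\partial\Delta$. The element $m$ is self-adjoint, and has spectrum $[-1,0]$ because $M$ has no eigenvalues. The relations $hm=mh=0$ and their adjoints show that $C^*(\A)/\K$ is commutative.

If $\chi$ is a character, then $\chi(h)\chi(m)=0$. So $\lambda=\chi(h+m)$ lies in $\partial\Delta\cup[-1,0]=\partial\Lambda$, and $(\chi(h),\chi(m))=(u(\lambda),v(\lambda))$. In particular $\lambda$ determines $\chi$. As in Subsection \ref{secproof}, every non-zero $\lambda\in\partial\Lambda$ occurs. The character space is compact, so $\chi\mapsto\lambda$ is a homeomorphism onto $\partial\Lambda$, and the Gelfand-Naimark theorem completes the proof.
\end{proof}

\section{Open Questions}

The lifting $f\mapsto f_-(-M)+f_+(H)-f(0)$ is not multiplicative, since $HM\ne0$. We do not know whether another choice could be.

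\begin{question}
Is there a bounded homomorphism $\rho:A(\Lambda)\to\A$ such that $[\rho(f)]=\gamma(f)$ for every $f$?
\end{question}

\end{document}
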